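\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Spiked stochastic Airy semigroups]{A short proof of the convergence to the spiked stochastic Airy semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

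\begin{abstract}
Gaudreau Lamarre and Shkolnikov proved that high powers of spiked tridiagonal matrices converge, in distribution and in moments, to a Feynman-Kac semigroup with a white noise potential. We give a short, self-contained proof of their theorem. One quadratic form estimate yields all the moment bounds and lets us replace the noise by a step function, after which Donsker's theorem identifies the limit. No strong approximation of random walks and no estimates on their local times are needed. The proof also weakens the moment assumption on the matrix entries.
\end{abstract}

\maketitle

\section{Introduction}

The tridiagonal models of Dumitriu and Edelman \cite{DE} turn the edge of the Gaussian beta ensembles into a problem about random Schr\"odinger operators. This point of view was proposed by Edelman and Sutton \cite{ES} and made rigorous by Ram\'irez, Rider and Vir\'ag \cite{RRV}, who obtained the stochastic Airy operator as a limit of quadratic forms. Bloemendal and Vir\'ag \cite{BV} then showed that a critical rank one spike changes its boundary condition from Dirichlet to Robin. For recent work on the convergence of resolvents, see \cite{Kw}.

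\medskip

A second approach, due to Gorin and Shkolnikov \cite{GS}, takes high powers of the matrices and arrives at a Feynman-Kac semigroup. Gaudreau Lamarre and Shkolnikov \cite{GLS} developed it for the spiked model, and Gaudreau Lamarre \cite{GL1} treated a larger class of tridiagonal matrices, with bounded and uniformly continuous test functions. These proofs expand the powers of the random matrix into sums over paths. They rely on strong couplings of the occupation times of random walks with Brownian local times, and on exponential moment estimates for those occupation times. Our aim is to prove the main theorem of \cite{GLS} without these tools.

\medskip

We first recall the setting. Let $M_N$ be the symmetric tridiagonal matrix, indexed by $\{0,1,\ldots,N\}$, with the entries
\begin{equation}
\begin{split}
&M_N[0,0]=\sqrt N\ell_N,\qquad M_N[m,m]=\ba_m\quad(1\le m\le N),\\
&M_N[m,m+1]=\sqrt{N-m}+\xi_m\quad(0\le m<N).
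\end{split}
\end{equation}
The laws of the $\ba_m$ and $\xi_m$ may depend on $N$. We set $\ba_m$ and $\xi_m$ equal to zero for all other indices.

\begin{assumption}\label{ass}
The numbers $\ell_N$ are deterministic, with $N^{1/3}(1-\ell_N)\to w\in\R$. For each $N$, the variables $\ba_1,\ldots,\ba_N,\xi_0,\ldots,\xi_{N-1}$ are independent, and:
\begin{enumerate}[(a)]
\item $\E[\ba_m]$ and $\E[\xi_m]$ are $o((N-m)^{-1/3})$ as $N-m\to\infty$;
\item $\E[\ba_m^2]\to s_\ba^2$ and $\E[\xi_m^2]\to s_\xi^2$ as $N-m\to\infty$, where $s_\ba^2/4+s_\xi^2=1/\beta$ and $\beta>0$;
\item there are $C<\infty$ and $0<\gamma<3/4$ such that $\E[|\ba_m|^p]$ and $\E[|\xi_m|^p]$ are at most $C^pp^{\gamma p}$, for all $N$, $m$ and $p\ge1$.
\end{enumerate}
\end{assumption}

This is the assumption of \cite{GLS}, except that $\gamma<2/3$ is required there. The test functions form the class $\D$ of measurable $f:[0,\infty)\to\R$ with $|f(x)|\le Ce^{Cx^\alpha}$ for some $C<\infty$ and $\alpha\in(0,1)$. Each $f\in\D$ gives a vector
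\begin{equation}
(\pi_Nf)_m:=N^{1/6}\int_{mN^{-1/3}}^{(m+1)N^{-1/3}}f(y)\dd y,\quad 0\le m\le N.
\end{equation}

\begin{definition}\label{def:U}
Let $R^x$ be a reflected Brownian motion started at $x\ge0$, let $L^a_T$, $a\ge0$ be the continuous density of its occupation measure on $[0,T]$, and let $W$ be an independent standard Brownian motion. For $T>0$ and $g\in\D$, put
\begin{equation}\label{eq:U}
(\U_Tg)(x):=\E_{R^x}\bigg[\exp\bigg(-\int_0^T\frac{R^x_t}2\dd t-w\frac{L^0_T}2+\int_0^\infty\frac{L^a_T}{\sqrt\beta}\dd W_a\bigg)g(R^x_T)\bigg],
\end{equation}
where only $R^x$ is integrated out. The stochastic integral is the pathwise one of \cite{Ka}. We use only that it is jointly measurable in $(R^x,W)$ and that, for fixed $R^x$, it almost surely equals the Wiener integral.
\end{definition}

The following is \cite[Theorem 1.7]{GLS}, extended to $\gamma<3/4$.

\begin{theorem}\label{thm:main}
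Under Assumption \ref{ass}, for all $T>0$ and $f,g\in\D$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}(\pi_Nf)^\top\Big(\frac{M_N}{2\sqrt N}\Big)^{\lfloor TN^{2/3}\rfloor}(\pi_Ng)=\int_0^\infty f(x)\,(\U_Tg)(x)\dd x
\end{equation}
in distribution and in the sense of moments, jointly for any finite collection of triples $(T,f,g)$. The convergence in distribution is also joint with that of
\begin{equation}\label{eq:WN}
W^N_x:=\sqrt\beta\,N^{-1/6}\sum_{m=0}^{\lfloor N^{1/3}x\rfloor}\Big(\frac{\ba_m}2+\xi_m\Big),\quad x\ge0
\end{equation}
to the Brownian motion $W$ of \eqref{eq:U}, in the Skorokhod topology.
\end{theorem}

In fact, we show that \eqref{eq:main} holds in $L^p$ for all $p<\infty$, under any coupling in which $W^N\to W$ locally uniformly almost surely.

\begin{remark}
The statement in \cite{GLS} also lists $T=0$. With $\U_0$ the identity, \eqref{eq:main} then becomes the deterministic claim $(\pi_Nf)^\top(\pi_Ng)\to\int fg$. This holds for $f,g\in L^2([0,\infty))$, because their cell averages converge in $L^2$, and it can then be added to the joint convergence. Some such restriction is necessary: for $f=1$ and $g=\cos$, neither the limit nor the integral exists.
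\end{remark}

\begin{remark}
The theorem fails for $\gamma>3/4$. Take $\beta=1$, $\ba_m=0$ and fair signs $\xi_m=\pm1$, and change $\xi_0$ to $3\sqrt N$ on an independent event of probability $\exp(-N^{1/(2\gamma)})$. Then (a)--(c) hold with this $\gamma$, and $M_N$ has non-negative entries for large $N$. For $f=g=1$, the expression under the limit in \eqref{eq:main} is at least $N^{-1/3}2^{\lfloor TN^{2/3}\rfloor}$ on that event, so its mean diverges.
\end{remark}

The idea of our proof is to smooth the noise at the level of the matrices, \emph{before} expanding into paths. Several of its ingredients come from earlier work. The summation by parts in Section \ref{sec:form} goes back to \cite{RRV}, and we closely follow the version of Ledoux and Rider \cite{LR}, who adapted the block length to the size of the deviation in order to bound the tail of the largest eigenvalue. The Chebyshev expansion in Proposition \ref{prop:moments} is due to Carne \cite{Ca}. The reflected walk in Proposition \ref{prop:step} and its description through a running minimum are those of \cite[Section 2]{GLS}. In the continuum, smoothing of the noise was used in \cite{GL2} to derive Feynman-Kac formulas. We prove everything we need from these papers. The only outside results we invoke are classical: the weak invariance principle, the Skorokhod representation theorem, martingale inequalities and basic properties of Brownian local time.

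\medskip

Section \ref{sec:form} contains the quadratic form estimate. In Section \ref{sec:proof}, we deduce Theorem \ref{thm:main} from it.

\section{A quadratic form estimate}\label{sec:form}

From now on $N$ is large, and in particular $\ell_N\ge0$. The constants $C,c\in(0,\infty)$ do not depend on $N$ and may change from line to line. Increasing $\gamma$ if necessary, we assume $1/2\le\gamma<3/4$. We write
\begin{equation}
\eps:=N^{-1/3},\qquad x_m:=m\eps,\qquad A:=\frac{M_N}{2\sqrt N},\qquad H:=2\eps^{-2}(I-A).
\end{equation}
Vectors $u=(u_0,\ldots,u_N)$ are extended by zero, and sums and maxima over $m$ are restricted to $0\le m\le N$. The Euclidean norm and its operator norm are denoted by $\|\cdot\|$. With $\nabla u_m:=(u_{m+1}-u_m)/\eps$, we set
\begin{equation}
\|u\|_{(\la)}^2:=\sum_m\Big((\nabla u_m)^2+(\la+x_m)u_m^2\Big),\quad\la\ge0.
\end{equation}

\begin{proposition}\label{prop:form}
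There are $N_0$ and random variables $\La=\La_N\ge1$ such that $\sup_{N\ge N_0}\E[e^{\theta\La}]<\infty$ for every $\theta>0$ and, for all $u$,
\begin{gather}
\tfrac18\|u\|_{(\La)}^2\le u^\top(H+\La)u\le3\|u\|_{(\La)}^2,\label{eq:form}\\
|u^\top Au|\le\sum_m\Big(1+\frac{\eps^2}2\Big(\La-\frac{x_m}8\Big)\Big)u_m^2.\label{eq:Abound}
\end{gather}
\end{proposition}

To prove this, we measure the noise by its size as a quadratic form. For a vector $\eta$ and $\la\ge1$, let $[\eta]_\la$ be the smallest number such that
\begin{equation}\label{eq:mult}
\eps^{-1/2}\Big|\sum_m\eta_mu_mv_m\Big|\le[\eta]_\la\,\|u\|_{(\la)}\|v\|_{(\la)}\quad\text{for all }u,v.
\end{equation}
This is a norm in $\eta$. The shift $(v_m)\mapsto(v_{m+1})$ does not increase $\|\cdot\|_{(\la)}$, so \eqref{eq:mult} also holds with $u_mv_{m+1}$ in place of $u_mv_m$.

\begin{lemma}\label{lem:parts}
For all $\eta$ and $\la\ge1$,
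\begin{equation}\label{eq:parts}
[\eta]_\la\le\max_m\frac{\eps^{-1/2}|\eta_m|}{\la+x_m}
\qquad\text{and}\qquad
[\eta]_\la\le\max_m\frac{\eps^{1/2}|\eta_0+\cdots+\eta_m|}{\sqrt{\la+x_m}}.
\end{equation}
\end{lemma}

\begin{proof}
Both bounds follow from the Cauchy-Schwarz inequality, the second one after the summation by parts
\[
\sum_m\eta_mu_mv_m=-\eps\sum_m(\eta_0+\cdots+\eta_m)\big(v_{m+1}\nabla u_m+u_m\nabla v_m\big).\qedhere
\]
\end{proof}

We apply the first bound to block averages of the noise and the second to what is left. Write $\eta^{\ge K}_m:=\eta_m\one_{\{x_m\ge K\}}$.

\begin{lemma}\label{lem:tail}
For every $\delta>0$ there are $C$, $c$ and $N_0$ such that, for $\eta\in\{\ba,\xi\}$, $N\ge N_0$, $\la\ge1$ and $K\ge0$,
\begin{equation}\label{eq:tail}
\PP\big[[\eta^{\ge K}]_\la>\delta\big]\le C\exp\big(-c(\la^{3/2}+K)^{1/(2\gamma)}\big).
\end{equation}
\end{lemma}

\begin{proof}
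For $m\le N/2$ we have $|\E[\eta_m]|\le C\eps$, while for $m>N/2$ we have $|\E[\eta_m]|\le C$ and $x_m>\eps^{-2}/2$. By the first bound in \eqref{eq:parts}, the mean of $\eta^{\ge K}$ has norm at most $C\eps^{1/2}$. Hence we may assume that $\eta$ is centered.

Cut the integers $m\ge K/\eps$ into consecutive blocks $I_0,I_1,\ldots$ of length $n:=\lceil\la^{-1/2}/\eps\rceil$. Then $n\eps\ge\la^{-1/2}$, and $n\eps\le2\la^{-1/2}$ unless $n=1$. In particular, $\sqrt\la\,(\la+x_m)\ge\la^{3/2}+K+i$ for $m\in I_i$. Put
\[
\omega_i:=n^{-1/2}\max_{m\in I_i}\Big|\sum_{j\in I_i,\,j\le m}\eta_j\Big|,
\]
and let $\bar\eta$ equal $n^{-1}\sum_{j\in I_i}\eta_j$ on $I_i$ and zero outside of the blocks. On $I_i$ we have $|\bar\eta_m|\le\omega_i/\sqrt n$. The partial sums of $\eta^{\ge K}-\bar\eta$ return to zero after each complete block. They are therefore bounded by $2\sqrt n\,\omega_i$ on $I_i$, and they vanish if $n=1$. Lemma \ref{lem:parts} now gives
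\begin{equation}\label{eq:blocks}
\begin{split}
[\eta^{\ge K}]_\la&\le\max_{i,\,m\in I_i}\frac{\omega_i}{\sqrt{n\eps}\,(\la+x_m)}
+\one_{\{n\ge2\}}\max_{i,\,m\in I_i}\frac{2\sqrt{n\eps}\,\omega_i}{\sqrt{\la+x_m}}\\
&\le4\max_i\frac{\omega_i}{\sqrt{\la^{3/2}+K+i}}.
\end{split}
\end{equation}

It remains to bound the tail of $\omega_i$. Assumption \ref{ass}(c) implies $\E[\exp(c|\eta_m|^{1/\gamma})]\le C$. With $\gamma':=1/(1-\gamma)$, it follows that
\[
\E[e^{\theta\eta_m}]\le\exp\big(C(\theta^2+|\theta|^{\gamma'})\big),\quad\theta\in\R,
\]
by Taylor's formula for $|\theta|\le1$ and by Young's inequality for $|\theta|>1$. Since $\gamma'\ge2$, the same bound holds for $n^{-1/2}\sum_{j\in I_i}\eta_j$ in place of $\eta_m$. Doob's maximal inequality, optimized over $\theta$, yields $\PP[\omega_i>t]\le C\exp(-ct^{1/\gamma})$. By \eqref{eq:blocks}, the probability in \eqref{eq:tail} is thus at most $C\sum_{i\ge0}\exp(-c(\la^{3/2}+K+i)^{1/(2\gamma)})$. The claim follows from $(s+i)^\kappa\ge(s^\kappa+i^\kappa)/2$, valid for $s,i\ge0$ and $\kappa>0$.
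\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:form}]
Let $\sigma_m:=\sqrt{1-m/N}$ and $d:=(\sqrt N(\ell_N-1),0,\ldots,0)$. By the definition of $H$,
\begin{gather}
u^\top Hu=Q(u)-\eps^{-1/2}\sum_m\big((d_m+\ba_m)u_m^2+2\xi_mu_mu_{m+1}\big),\label{eq:H}\\
Q(u):=\sum_m\Big(\sigma_m(\nabla u_m)^2+\frac{1-\sigma_m}{\eps^2}\,(u_m^2+u_{m+1}^2)\Big).\notag
\end{gather}
We have $x_m/2\le(1-\sigma_m)/\eps^2\le x_m$ and $u_m^2+u_{m+1}^2\ge u_m^2/2+\eps^2(\nabla u_m)^2/4$. Consequently,
\begin{equation}\label{eq:Q}
\tfrac14\|u\|_{(0)}^2\le Q(u)\le2\|u\|_{(0)}^2.
\end{equation}
Define $\La$ as the smallest integer $\la\ge1$ with $[d]_\la+[\ba]_\la+2[\xi]_\la\le1/8$. Then \eqref{eq:form} follows from \eqref{eq:mult}, \eqref{eq:H} and \eqref{eq:Q}.

The second bound in \eqref{eq:parts} gives $[d]_\la\le C\la^{-1/2}$. Lemma \ref{lem:tail} with $K=0$ and $\delta=1/32$ therefore shows that $\PP[\La>\la]\le C\exp(-c\la^{3/(4\gamma)})$. As $\gamma<3/4$, all exponential moments of $\La$ are bounded.

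Finally, since $A=I-\eps^2H/2$, the lower bound in \eqref{eq:form} bounds $u^\top Au$ by the right-hand side of \eqref{eq:Abound}. For the other sign, let $\tilde u_m:=(-1)^mu_m$ and let $\tilde A$ be $A$ with $\ba$ replaced by $-\ba$. Then
\begin{equation}\label{eq:flip}
-u^\top Au=\tilde u^\top\tilde A\tilde u-\ell_Nu_0^2\le\tilde u^\top\tilde A\tilde u,
\end{equation}
and the same bound applies to $\tilde A$, which has the same $\La$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline and notation}

Fix $T>0$ and let $k:=\lfloor T\eps^{-2}\rfloor$, with $N$ so large that $k\eps^2\ge T/2$. The two sides of \eqref{eq:main} involve
\[
Z_N(f,g):=(\pi_Nf)^\top A^k(\pi_Ng),\qquad Z(f,g):=\int_0^\infty f(x)\,(\U_Tg)(x)\dd x.
\]
By a \emph{step potential} we mean a finite linear combination $q$ of indicators of bounded intervals. Let $A_q$ and $H_q$ be obtained from $A$ and $H$ by replacing $\ba_m$ with $0$ and $\xi_m$ with $\eps^{1/2}q(x_m)$. With $\Phi:=-\frac12\int_0^TR^x_t\dd t-\frac w2L^0_T$, we define
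\begin{align*}
Z^q_N(f,g)&:=(\pi_Nf)^\top A_q^k(\pi_Ng),\\
Z^q(f,g)&:=\int_0^\infty f(x)\,\E_{R^x}\Big[e^{\Phi+\int_0^Tq(R^x_t)\dd t}g(R^x_T)\Big]\dd x.
\end{align*}

We first take $f,g$ in the space $C^1_c$ of continuously differentiable functions on $[0,\infty)$ with bounded support. Subsection \ref{sub:step} shows that $Z_N^q\to Z^q$, and that $Z_N^q$ is close to $Z_N$ when $q$ approximates the noise. Subsection \ref{sub:bounds} provides the bounds needed for general test functions and for moments. In Subsection \ref{sub:end}, we let $q$ tend to the white noise $W'/\sqrt\beta$.

Throughout, $S$ is a simple symmetric random walk started at $0$, independent of everything else. By Hoeffding's maximal inequality,
\begin{equation}\label{eq:hoeffding}
\PP\Big[\eps\max_{i\le k}|S_i|>y\Big]\le2e^{-y^2/(2T)},\quad y\ge0.
\end{equation}
We also recall from \cite[Chapter VI, Section 2]{RY} that, for a standard Brownian motion $B$, one may take
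\begin{equation}\label{eq:levy}
R^x_t=x+B_t+\frac{L^0_t}2,\qquad\frac{L^0_t}2=\max_{s\le t}\,(-x-B_s)_+.
\end{equation}

\subsection{Step potentials}\label{sub:step}

\begin{proposition}\label{prop:step}
For every step potential $q$ and $f,g\in C^1_c$, one has $Z^q_N(f,g)\to Z^q(f,g)$.
\end{proposition}

\begin{proof}
Let $Y_0:=\lfloor x/\eps\rfloor$ and $Y_{i+1}:=(Y_i+S_{i+1}-S_i)_+$, and let $J_i$ count the steps from $0$ to $0$ among the first $i$ steps of $Y$. By induction,
\begin{equation}\label{eq:lindley}
Y_i=Y_0+S_i+J_i,\qquad J_i=\max_{j\le i}\,(-Y_0-S_j)_+.
\end{equation}
The matrix $A_q$ has the corner entry $\ell_N/2$, an otherwise vanishing diagonal, and the off-diagonal entries $b(m)/2$, where $b(m):=\sqrt{1-\eps^2x_m}+\eps^2q(x_m)$. For $x$ in the support of $f$ and large $N$, the walk $Y$ cannot reach $N$ in $k$ steps. Hence
\begin{equation}\label{eq:paths}
Z^q_N(f,g)=\int_0^\infty f(x)\,\E_S\bigg[\ell_N^{J_k}\,\frac{(\pi_Ng)_{Y_k}}{\eps^{1/2}}\prod_{i<k:\,Y_i\ne Y_{i+1}}b(Y_i\wedge Y_{i+1})\bigg]\dd x.
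\end{equation}

By Donsker's theorem and the Skorokhod representation theorem, we may choose a copy of $S$ for each $N$ so that $\eps S_{\lfloor t/\eps^2\rfloor}\to B_t$ uniformly on $[0,T]$, almost surely. Comparing \eqref{eq:lindley} with \eqref{eq:levy}, we get $\eps Y_{\lfloor t/\eps^2\rfloor}\to R^x_t$ uniformly and $\eps J_k\to L^0_T/2$. The first two factors in the expectation thus tend to $e^{-wL^0_T/2}$ and $g(R^x_T)$.

For bounded $x_m$ we have $\log b(m)=\eps^2(q(x_m)-x_m/2)+O(\eps^4)$. The logarithm of the product is therefore, up to $O(\eps^2)$, a Riemann sum of mesh $\eps^2$ with $J_k=O(\eps^{-1})$ terms omitted. It converges to $\int_0^T(q(R^x_t)-R^x_t/2)\dd t$, since $R^x$ spends zero time at the jumps of $q$.

Lastly, the variable inside the expectation is bounded by $C\exp(C\eps\max_{i\le k}|S_i|)$. By \eqref{eq:hoeffding}, its second moment is bounded uniformly in $N$ and $x$, so we may pass to the limit in \eqref{eq:paths}.
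\end{proof}

We measure the distance between the noise and $q$ by
\begin{equation}\label{eq:Delta}
\Delta_N(q):=2[\zeta]_1+\eps^{1/2}\max_m|\ba_m|,\qquad\zeta_m:=\frac{\ba_m}2+\xi_m-\eps^{1/2}q(x_m).
\end{equation}
The next estimate takes the place of the coupling of local times in \cite{GLS}.

\begin{proposition}\label{prop:compare}
For $f,g\in C^1_c$ there is a $C$ such that, for all large $N$ and all step potentials $q$ with $\Delta_N(q)\le1/16$,
\[
|Z_N(f,g)-Z^q_N(f,g)|\le C\La e^{T\La/2}\Delta_N(q).
\]
\end{proposition}

\begin{proof}
Since $2u_mv_m=u_mv_{m+1}+u_{m+1}v_m-\eps(u_m\nabla v_m+v_m\nabla u_m)$, we have
\[
u^\top(H_q-H)v=\eps^{-1/2}\sum_m\zeta_m(u_mv_{m+1}+u_{m+1}v_m)-\frac{\eps^{1/2}}2\sum_m\ba_m(u_m\nabla v_m+v_m\nabla u_m).
\]
By \eqref{eq:mult} and $\La\ge1$, it follows that
\begin{equation}\label{eq:diff}
|u^\top(H_q-H)v|\le\Delta_N(q)\,\|u\|_{(\La)}\|v\|_{(\La)}.
\end{equation}
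In view of \eqref{eq:form}, the quadratic forms of $H+\La$ and $H_q+\La$ both lie between $\frac1{16}\|u\|^2_{(\La)}$ and $4\|u\|^2_{(\La)}$.

Put $r:=e^{\eps^2\La/2}$. Then $\|A\|\le r$ by \eqref{eq:Abound}. Also $\|A_q\|\le r$, because $H_q+\La\ge0$ and, as in \eqref{eq:flip}, $-u^\top A_qu\le\tilde u^\top A_q\tilde u$. Since $A$ commutes with $(H+\La)^{1/2}$,
\[
\|A^ju\|_{(\La)}\le4\|A^j(H+\La)^{1/2}u\|\le8r^j\|u\|_{(\La)}\le8r^j\sqrt\La\,\|u\|_{(1)},
\]
and likewise for $A_q$. We insert these bounds and \eqref{eq:diff} into the telescoping sum
\[
A^k-A_q^k=\frac{\eps^2}2\sum_{j=0}^{k-1}A^{k-1-j}(H_q-H)A_q^j
\]
and obtain
\[
|Z_N(f,g)-Z^q_N(f,g)|\le32\,T\La e^{T\La/2}\Delta_N(q)\,\|\pi_Nf\|_{(1)}\|\pi_Ng\|_{(1)}.
\]
For $f\in C^1_c$, the vectors $\pi_Nf$ and $\nabla\pi_Nf$ are $O(\eps^{1/2})$ and vanish beyond an index $O(\eps^{-1})$. The last two factors are therefore bounded.
\end{proof}

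\subsection{Moment bounds}\label{sub:bounds}

For $f\in\D$, let
\[
\|f\|_*:=\sum_{i\ge0}e^{-Ti/128}\,\|f\|_{L^2([i,i+1))}<\infty.
\]

\begin{proposition}\label{prop:moments}
There is a $C$ such that $|Z_N(f,g)|\le Ce^{T\La/2}\|f\|_*\|g\|_*$ for all $f,g\in\D$ and all large $N$.
\end{proposition}

\begin{proof}
For $x\ge0$, let $P_x$ be the projection onto the coordinates with $x_m\ge x$, and put $A':=P_{x/2}AP_{x/2}$. With $r=e^{\eps^2\La/2}$, the bound \eqref{eq:Abound} gives $\|A\|\le r$ and $\|A'\|\le re^{-\eps^2x/32}$. Since $A$ is tridiagonal, $p(A)P_x=p(A')P_x$ for every polynomial $p$ of degree at most $x/(2\eps)$.

Let $p_j$ be the Chebyshev polynomial of degree $j$, defined by $p_j(\cos\theta)=\cos(j\theta)$. The identity $\cos^k\theta=\E_S[\cos(S_k\theta)]$ says that $z^k=\E_S[p_{|S_k|}(z)]$, so
\[
\big(A^k-(A')^k\big)P_x=r^k\,\E_S\Big[\big(p_{|S_k|}(A/r)-p_{|S_k|}(A'/r)\big)P_x\Big].
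\]
The matrix inside the expectation vanishes if $\eps|S_k|\le x/2$. It always has norm at most $2$, because $|p_j|\le1$ on $[-1,1]$. By \eqref{eq:hoeffding},
\begin{equation}\label{eq:decay}
\|A^kP_x\|\le e^{T\La/2}\big(e^{-Tx/64}+4e^{-x^2/(8T)}\big)\le Ce^{T\La/2}e^{-Tx/64}.
\end{equation}

The vector $\pi_N(f\one_{[i,i+1)})$ is fixed by $P_{(i-1)_+}$ and has norm at most $\|f\|_{L^2([i,i+1))}$. By \eqref{eq:decay} and the symmetry of $A$,
\[
|Z_N(f\one_{[i,i+1)},g\one_{[j,j+1)})|\le Ce^{T\La/2}e^{-T\max(i,j)/64}\|f\|_{L^2([i,i+1))}\|g\|_{L^2([j,j+1))}.
\]
Now use $\max(i,j)\ge(i+j)/2$ and sum over $i$ and $j$.
\end{proof}

For the limit, we only need the absolute integrability of the expression defining $Z(f,g)$. After integrating out $W$, this is the following statement.

\begin{lemma}\label{lem:limit}
For $f,g\in\D$,
\[
\int_0^\infty|f(x)|\,\E_{R^x}\bigg[\exp\bigg(\Phi+\frac1{2\beta}\int_0^\infty(L^a_T)^2\dd a\bigg)|g(R^x_T)|\bigg]\dd x<\infty.
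\]
\end{lemma}

\begin{proof}
Let $B^*:=\max_{t\le T}|B_t|$. By \eqref{eq:levy}, both $L^0_T$ and $|R^x_t-x|$ are at most $2B^*$. Hence $|f(x)|e^\Phi|g(R^x_T)|\le C\exp(Cx^\alpha-Tx/2+CB^*)$ for some $\alpha<1$. By the Cauchy-Schwarz inequality, it suffices to bound $\E[\exp(\beta^{-1}\int(L^a_T)^2\dd a)]$ uniformly in $x$.

Almost surely, the occupation formula $\int_0^Th(t,R^x_t)\dd t=\int_0^\infty\int_0^Th(t,a)\dd_tL^a_t\dd a$ holds for all Borel $h\ge0$; see \cite[Chapter VI, Section 1]{RY}. For $h(t,a)=L^a_T-L^a_t$ it reads
\[
\int_0^\infty(L^a_T)^2\dd a=2\int_0^T\big(L_T^{R^x_t}-L_t^{R^x_t}\big)\dd t.
\]
By Jensen's inequality in $t$ and the Markov property, the expectation in question is at most $\sup_y\E_{R^y}[\exp(2TL^y_T/\beta)]$. Since $R^y$ has the law of $|y+B|$, its local time $L^y_T$ is distributed as the sum of the local times of $B$ at $0$ and at $-2y$. Each of these is stochastically dominated by $|B_T|$, so the supremum is at most $\E[\exp(4T|B_T|/\beta)]<\infty$.
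\end{proof}

\subsection{Conclusion of the proof}\label{sub:end}

The summands in \eqref{eq:WN} are independent with bounded fourth moments. By Assumption \ref{ass}, $\E[W^N_x]\to0$ and $\mathrm{Var}(W^N_x)\to x$ locally uniformly. The invariance principle for triangular arrays \cite{Pr} shows that $W^N$ converges in distribution to a standard Brownian motion $W$. By the Skorokhod representation theorem, we may assume that $W^N\to W$ locally uniformly almost surely; the matrix $M_N$ is then sampled from its conditional law given $W^N$.

We claim that $Z_N(f,g)\to Z(f,g)$ in probability for all $f,g\in\D$. This suffices. Indeed, $Z_N(f,g)$ is bounded in every $L^p$ by Propositions \ref{prop:form} and \ref{prop:moments}, so the convergence then holds in every $L^p$, $p<\infty$. As the coupling does not depend on $(T,f,g)$, all the joint statements of Theorem \ref{thm:main} follow.

\medskip

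Suppose first that $f,g\in C^1_c$, and omit them from the notation. For an integer $K\ge1$, let $V^K$ interpolate $W$ linearly between the points $0,1/K,2/K,\ldots,K$ and be constant on $[K,\infty)$. Let $q_K$ be the right derivative of $V^K/\sqrt\beta$, a random step potential. We write
\begin{equation}\label{eq:three}
Z_N-Z=\big(Z_N-Z_N^{q_K}\big)+\big(Z_N^{q_K}-Z^{q_K}\big)+\big(Z^{q_K}-Z\big)
\end{equation}
and show that each term vanishes in probability as $N\to\infty$ and then $K\to\infty$.

\smallskip

For the first term, by Proposition \ref{prop:compare} and the tightness of $\La$, it is enough to check that
\begin{equation}\label{eq:small}
\lim_{K\to\infty}\limsup_{N\to\infty}\PP[\Delta_N(q_K)>\delta]=0,\quad\delta>0.
\end{equation}
The variable $\eps^{1/2}\max_m|\ba_m|$ in \eqref{eq:Delta} has eighth moment at most $CN\eps^4=C\eps$. The part $\zeta^{\ge K}=\ba^{\ge K}/2+\xi^{\ge K}$ of $\zeta$ is controlled by Lemma \ref{lem:tail} with $\la=1$. For the rest of $\zeta$, the second bound in \eqref{eq:parts} gives
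\[
[\zeta-\zeta^{\ge K}]_1\le\max_{x_m<K}\Big|\frac{W^N_{x_m}}{\sqrt\beta}-\eps\sum_{j\le m}q_K(x_j)\Big|
\;\underset{N\to\infty}{\longrightarrow}\;\sup_{x\le K}\frac{|W_x-V^K_x|}{\sqrt\beta}
\]
almost surely. By a union bound over the $K^2$ interpolation intervals, this limit exceeds $\delta$ with probability at most $CK^2e^{-c\delta^2K}$. This proves \eqref{eq:small}.

\smallskip

The second term of \eqref{eq:three} tends to zero as $N\to\infty$, for every $K$ and every realization of $W$, by Proposition \ref{prop:step}.

\smallskip

For the third term, fix the path $R^x$. Let $\Pi_K$ be the orthogonal projection in $L^2([0,\infty))$ onto the span of the indicators of the interpolation intervals. Then
\[
\int_0^Tq_K(R^x_t)\dd t=\int_0^\infty L^a_T\,q_K(a)\dd a=\frac1{\sqrt\beta}\int_0^\infty(\Pi_KL_T)(a)\dd W_a.
\]
These are centered Gaussian variables with variances at most $\beta^{-1}\int(L^a_T)^2\dd a$. They converge in $L^2$ to $\beta^{-1/2}\int L^a_T\dd W_a$, since $a\mapsto L^a_T$ is continuous with bounded support. Their exponentials therefore converge in $L^1$ with respect to $W$, and have means at most $\exp(\frac1{2\beta}\int(L^a_T)^2\dd a)$. Lemma \ref{lem:limit} and dominated convergence in $(x,R^x)$ give $\E[|Z^{q_K}-Z|]\to0$. The claim is proved for $f,g\in C^1_c$.

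\medskip

For general $f,g\in\D$, truncation and mollification produce $f_i,g_i\in C^1_c$ that converge to $f,g$ almost everywhere and are dominated by a single function in $\D$. Then $\|f_i-f\|_*+\|g_i-g\|_*\to0$, so Propositions \ref{prop:form} and \ref{prop:moments} yield
\[
\lim_{i\to\infty}\limsup_{N\to\infty}\E\big[|Z_N(f_i,g_i)-Z_N(f,g)|\big]=0.
\]
Moreover, $R^x_T$ has a density, so $Z(f_i,g_i)\to Z(f,g)$ in $L^1$ by Lemma \ref{lem:limit} and dominated convergence. The claim for $(f,g)$ thus follows from the claim for $(f_i,g_i)$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
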